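# Network Equivalence Without Channel Emulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof of the network equivalence theorem of Koetter, Effros, and Médard is given. The theorem says that the rate region of a memoryless network does not change when an independent point-to-point channel is replaced by a noiseless bit pipe of equal capacity. Earlier proofs make the pipe imitate the statistics of the channel. Here the error probability of the network code is treated as a distortion measure, and the channel is replaced by a deterministic quantizer, one time step at a time, starting from the last. The proof covers general demands, networks with cycles, and continuous alphabets, and one argument gives both inclusions. It relies only on the weak law of large numbers and the point-to-point channel coding theorem.

**Keywords:** Capacity, network coding, equivalence, lossy source coding

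## I. Introduction

A link in a network can be described by a transition law or by a single number, its capacity. The second description discards a great deal. A relay may forward a noisy observation without decoding it, and a code may depend on fine properties of the noise. Nevertheless, the capacity of an independent link is all that the rate region depends on. Borade [2] and Song, Yeung, and Cai [3] showed this for a single multicast over point-to-point channels. Koetter, Effros, and Médard [1] proved it for arbitrary demands and an arbitrary memoryless surrounding network, where the rate region itself is unknown.

The hard direction is to run a code designed for the noisy link over a bit pipe. The proof in [1] stacks many copies of the code and builds a random channel emulator across them. It bounds the emulator's likelihood ratio on a restricted typical set, and then balances the accumulated ratios against the error exponent of the code.

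The simplest earlier proof that we know of is due to Xiang and Kim [5], for discrete memoryless networks; our description relies on the accounts in [6], [7]. It uses a channel simulation lemma, a form of the reverse Shannon theorem [4], together with the fact that common randomness does not enlarge the rate region. Jalali and Effros [8] treat the lossy version of the problem by matching empirical distributions.

Each of these arguments must show that the substitute link behaves like the original in some statistical sense. This paper removes that task. There is no simulation lemma, typical set, or comparison of the distributions in the two networks, and no separate proof that the rate region is continuous.

## II. Intuition and Summary of Results

Fix a network code and look at the link at a single time. If everything else is held fixed, the error probability has the form $E\,d(X,Y)$, where $d(x,y)$ is the probability of eventual failure when the link turns $x$ into $y$. A substitute for the link only has to keep this one expectation small. That is a lossy source coding problem.

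**Example 1.** Suppose that $N$ uniform bits cross a binary symmetric channel with crossover probability $p$. Suppose also that the code succeeds exactly when at most $p'N$ bits are flipped, where $p<p'<1/2$. Any good quantizer for Hamming distortion $p'$ can take the channel's place, at a rate below the channel's capacity. It does not matter whether the quantization errors resemble independent bit flips. ∎

In general $d$ is a complicated function of the whole block. This does no harm, because the random coding bound for quantizers is uniform over all bounded distortion measures. The remaining obstacle is feedback: altering the link at one time alters the distribution of its later inputs. We therefore work backward in time. When we reach time $t$, the past is untouched, so the link's input has its original distribution. The alterations already made to the future are absorbed into $d$.

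Several ingredients are borrowed. Stacking with a random outer code (Lemma 1) is from [1]. The conditional error probability appears in [1], where it defines a set of bad input-output pairs, and a similar conditional expectation appears in [8]. Lemma 2 is a version of Shannon's random coding bound for quantizers [9], [10], and its proof by ranks is close to the analysis of Elkayam and Feder [11]. Backward induction and pipelining are standard. What is new, to our knowledge, is to make the conditional error probability the quantizer's objective and to choose the quantizers in reverse order, so that no emulation is needed.

Theorem 3 and Corollary 4 below contain the main result of [1], namely Theorem 4 and Corollary 5 of its Part I. Section VI shows that the same induction gives the general upper bounding theorem of its Part II.

## III. The Setup

Alphabets are standard Borel spaces, so they may be discrete or continuous, scalar or vector. All maps are measurable, and logarithms are base 2.

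A network $\mathcal N$ has finitely many nodes, each of which transmits an input and receives an output at every time step. The network is memoryless, and its transition law factors as

$$p(y\mid x)\;p(y^-\mid x^-).$$

The first factor is the *link*, from node $i$ to node $j$. The second is the *remainder*, which is arbitrary. There are finitely many independent, uniformly distributed messages, indexed by $a$. Each is known at some set of nodes and demanded at some set of sinks. The multiple unicast demands of [1] are a special case.

**Definition 1.** In a blocklength-$n$ *solution*, each node's input at time $t$ is a function of its messages and of its outputs before time $t$. After time $n$, each sink estimates the messages it demands from its own messages and outputs. The solution has rate $\mathcal R=(R_a)$ if message $a$ takes at least $2^{nR_a}$ values. Its *error probability* is the probability that some estimate is wrong.

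**Definition 2.** A vector $\mathcal R$ is *achievable* if there are rate-$\mathcal R$ solutions of all large blocklengths whose error probabilities tend to zero. The *rate region* $\mathscr R(\mathcal N)$ is the closure of the set of achievable vectors.

This is the region defined in [1]. Bounding each sink's error separately is equivalent by the union bound. Oversized message sets can be cut down to random subsets without changing the expected error probability.

We allow two kinds of link. A *memoryless channel* has capacity $C=\sup_{p(x)}I(X;Y)$. A *bit pipe* of capacity $C$ delivers $\lfloor tC\rfloor-\lfloor (t-1)C\rfloor$ bits without error at time $t$, as in [7]; Remark 1 compares this with the convention of [1]. We write $\mathcal N_C$ for $\mathcal N$ with its link replaced by this pipe.

Only two facts about a link of capacity $C$ are needed.

* **(F1)** Under any blocklength-$n$ solution, its inputs and outputs satisfy $\sum_{t=1}^n I(X_t;Y_t)\le nC$.
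* **(F2)** For each $0\le r<C$ there is a sequence $\gamma_K\to0$ such that any $K$ consecutive uses of the link can convey $\lfloor Kr\rfloor$ bits with maximal error probability at most $\gamma_K$.

For a pipe, both follow by counting bits. For a memoryless channel, (F1) follows from the definition of $C$, and (F2) is Shannon's channel coding theorem (see [10], [12] for general alphabets).

## IV. Stacked Networks and Stacked Solutions

The *$N$-fold stack* of $\mathcal N$ consists of $N$ independent copies of the network, called *layers*, which operate in parallel. Each node controls its copies in all layers. We call a time step of the stack a *round*, and we underline vectors indexed by the layers.

The first lemma gives a reliable solution for the stack whose layers are independent and identically distributed (i.i.d.). The solution uses random codebooks, and probabilities include their random choice.

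**Lemma 1.** *Let $\mathcal R$ be achievable on $\mathcal N$, and let $0<\delta<1/2$. There are a solution $\mathcal S$ for $\mathcal N$, of some blocklength $n$, and a constant $c$ such that for every $N$ the $N$-fold stack has an $n$-round solution with the following properties:*

1. *message $a$ takes at least $2^{(1-2\delta)nNR_a}$ values;*
2. *the layers are i.i.d. runs of $\mathcal S$;*
3. *the error probability is at most $c\,2^{-N}$.*

*Proof.* Discard the messages of rate zero. Choose a rate-$\mathcal R$ solution $\mathcal S$ with error probability $\lambda\le4^{-1/\delta}$ and with $\delta nR_a\ge2$ for all $a$. Let $\mathcal W_a$ be its message sets.

Give the new message $a$ exactly $\lceil2^{(1-2\delta)nNR_a}\rceil$ values, and assign to each value an independent, uniformly drawn codeword in $\mathcal W_a^N$. In layer $\ell$, run $\mathcal S$ on the $\ell$th symbols of the selected codewords. This gives properties 1 and 2.

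A sink for message $a$ looks for a codeword that agrees with its $N$ estimates in more than $(1-\delta)N$ layers. The true codeword qualifies unless $\mathcal S$ fails in at least $\delta N$ layers. By a union bound over sets of layers, this has probability at most $2^N\lambda^{\delta N}\le2^{-N}$. The other codewords are independent of the estimates, so the probability that one of them qualifies is at most

$$2^{(1-2\delta)nNR_a}\cdot2^N\cdot2^{-(1-\delta)nNR_a}\le2^{-N}.$$

Summing over messages and sinks gives property 3. ∎

## V. Network Equivalence

The next lemma says that a quantizer of rate above $I(X;Y)$ does nearly as well as the channel from $X$ to $Y$, for any one bounded distortion measure.

**Lemma 2.** *Let $I(X;Y)<r<\infty$, and let $(\underline X,\underline Y)$ consist of $N$ independent copies of $(X,Y)$. There is a sequence $\epsilon_N\to0$, depending only on $r$ and the law of $(X,Y)$, with the following property. For every $d:\mathcal X^N\times\mathcal Y^N\to[0,1]$, some map $q:\mathcal X^N\to\mathcal Y^N$ with at most $M=2^{\lfloor Nr\rfloor}$ values satisfies*

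$$E\,d(\underline X,q(\underline X))\le E\,d(\underline X,\underline Y)+\epsilon_N .$$

*Proof.* Draw $\underline Z_1,\dots,\underline Z_M$ i.i.d. from the law of $\underline Y$, independently of $(\underline X,\underline Y)$. Let $A$ be the event that the true output beats all of them:

$$A=\Big\{d(\underline X,\underline Y)<\min_k d(\underline X,\underline Z_k)\Big\}.$$

Let $Q$ be the law under which these variables keep their marginals but $\underline Y$ is also independent of $\underline X$. Under $Q$ the $M+1$ candidates are exchangeable, and at most one is strictly best. Hence $Q(A)\le1/(M+1)$.

Since $I(X;Y)$ is finite, the true law has a density $f(\underline X,\underline Y)$ with respect to $Q$. Fixing $s$ with $I(X;Y)<s<r$, we get

$$\Pr(A)\le\Pr\big(f(\underline X,\underline Y)>2^{Ns}\big)+\frac{2^{Ns}}{M+1}=:\epsilon_N .$$

Under the true law, $\log f(\underline X,\underline Y)$ is a sum of $N$ i.i.d. terms with mean $I(X;Y)$. So $\epsilon_N\to0$ by the weak law of large numbers and the choice of $s$.

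Finally, $\min_k d(\underline X,\underline Z_k)\le d(\underline X,\underline Y)+1_A$. Take expectations, fix a list $\underline z_1,\dots,\underline z_M$ that does no worse than the average, and let $q(\underline x)$ be the first entry that minimizes $d(\underline x,\cdot)$. ∎

**Theorem 3.** *Let $0<C<\infty$, and let $\mathcal N$ and $\mathcal N'$ differ only in the link from $i$ to $j$. If this link has capacity at most $C$ in $\mathcal N$ and at least $C$ in $\mathcal N'$, then*

$$\mathscr R(\mathcal N)\subseteq\mathscr R(\mathcal N').$$

*Proof.* Fix a vector $\mathcal R$ that is achievable on $\mathcal N$, and fix $0<\delta<1/2$.

**Step 1 - Choose the stacked solution and the rates.** Take $\mathcal S$, $n$, and the stacked solution from Lemma 1. Let $(X_t,Y_t)$ be the link's input and output at time $t$ under $\mathcal S$, and put $r_t=I(X_t;Y_t)+\delta C$. By (F1),

$$\sum_{t=1}^n r_t\le(1+\delta)nC. \tag{1}$$

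**Step 2 - Replace the link by quantizers, last round first.** We choose maps $q_n,q_{n-1},\dots,q_1$ in that order, leaving all encoders and decoders unchanged. Suppose that $q_{t+1},\dots,q_n$ have been chosen. Consider the system in which the link acts as usual in rounds $1,\dots,t$ and delivers $q_{t'}(\underline X_{t'})$ in each round $t'>t$. Let $\lambda_t$ be its error probability. Thus $\lambda_n\le c\,2^{-N}$.

Let $H$ be the history before round $t$: the codebooks, the messages, and all earlier outputs. It determines every input in round $t$. Let $e(h,\underline y)$ be the error probability when the system continues from history $h$ with $\underline y$ handed to node $j$ as the link's output in round $t$. This is defined for every $\underline y$, even one that the link could not have produced. Set

$$d(\underline x,\underline y)=\int e(h,\underline y)\,\Pr(dh\mid\underline X_t=\underline x).$$

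Given $\underline X_t$, the true output $\underline Y_t$ is independent of $H$ and the remainder's outputs in round $t$. The same is trivially true of $q_t(\underline X_t)$, for any choice of $q_t$. Therefore

$$\lambda_t=E\,d(\underline X_t,\underline Y_t),\qquad \lambda_{t-1}=E\,d(\underline X_t,q_t(\underline X_t)). \tag{2}$$

Rounds $1,\dots,t$ have not yet been altered, so $(\underline X_t,\underline Y_t)$ consists of $N$ independent copies of $(X_t,Y_t)$. By Lemma 2 there is a $q_t$ with at most $2^{\lfloor Nr_t\rfloor}$ values for which $\lambda_{t-1}\le\lambda_t+\epsilon_{N,t}$. The term $\epsilon_{N,t}$ does not depend on $d$. After $n$ replacements,

$$\lambda_0\le c\,2^{-N}+\sum_{t=1}^n\epsilon_{N,t}\longrightarrow0\qquad(N\to\infty).$$

Fix codebooks for which the error probability is at most $\lambda_0$. We now have a deterministic $n$-round scheme that does not use the original link. In round $t$ it uses the remainder $N$ times, and node $i$ passes to node $j$ the $\lfloor Nr_t\rfloor$ bits that identify $q_t(\underline X_t)$.

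**Step 3 - Run the scheme on $\mathcal N'$.** The rates $r_t$ may differ, so we even out the load by staggering. Run $B=\lceil n/\delta\rceil$ copies of the scheme with independent messages. Divide time into $B+n-1$ frames of $K=\lceil(1+2\delta)nN\rceil$ steps each, and let copy $b$ perform its round $t$ in frame $b+t-1$. Everything sent in a frame is then known to its sender when the frame begins.

The copies active in one frame are in distinct rounds. Together they need at most $nN\le K$ uses of the remainder, which are made one after another. Spare steps carry fixed inputs, and their outputs are ignored. By (1), the active copies also need at most $Kr$ bits from $i$ to $j$, where

$$r=\frac{1+\delta}{1+2\delta}\,C<C.$$

Send these bits over the link of $\mathcal N'$ using (F2). Until such a transmission fails, every copy evolves as in Step 2. The error probability is therefore at most $B\lambda_0+(B+n-1)\gamma_K$. This tends to zero as $N\to\infty$, since $B$ and $n$ are fixed.

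Message $a$ carries at least $B(1-2\delta)nNR_a$ bits in $(B+n-1)K$ steps, and $B+n-1<(1+\delta)B$. These blocklengths have bounded gaps as $N$ grows, so padding with idle steps gives all large blocklengths at the same limiting rate. Hence

$$\frac{1-2\delta}{(1+\delta)(1+2\delta)}\,\mathcal R$$

is achievable on $\mathcal N'$. Let $\delta\to0$ and take closures. ∎

The equivalence theorem follows by applying Theorem 3 in both directions.

**Corollary 4.** *Let the link of $\mathcal N$ be a memoryless channel of capacity $C<\infty$. Then $\mathscr R(\mathcal N)\subseteq\mathscr R(\mathcal N_R)$ for every $R>C$, and*

$$\mathscr R(\mathcal N)=\mathscr R(\mathcal N_C).$$

*Proof.* The first claim is Theorem 3 with $R$ in place of $C$. For $C>0$, the second is Theorem 3 applied to $(\mathcal N,\mathcal N_C)$ and to $(\mathcal N_C,\mathcal N)$.

If $C=0$, the law of the link's output does not depend on its input. The outputs are then private randomness at node $j$, which can be fixed without increasing the error probability. Conversely, any solution for $\mathcal N_0$ runs on $\mathcal N$ by ignoring the link. ∎

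**Remark 1.** In [1], a pipe of non-integer capacity $C$ is interpreted as carrying $\lfloor NC\rfloor$ bits per round across an $N$-fold stack. A solution of that kind runs on our $\mathcal N_C$ by spending $N$ steps on each round. Conversely, when $\mathcal N'=\mathcal N_C$, Step 3 produces a solution of that kind, with $K$ layers and one round per frame. The two conventions therefore give the same rate region.

**Remark 2.** The proof also handles power constraints, as on Gaussian channels. Suppose that certain inputs must satisfy $\sum_{t=1}^n\phi(x_t)\le nP$ for all messages and received sequences, where $P>0$, $\phi\ge0$, and some symbol has zero cost. For a constrained link, let $C$ be the capacity under the constraint. Then (F1) holds because the capacity-cost function is concave and nondecreasing, and (F2) is the coding theorem with input cost [10], [12]. Constraints on the remainder are preserved, because its inputs in Step 3 come from the encoders of $\mathcal S$ or from idle steps, which can use the zero-cost symbol.

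## VI. Multiterminal Channels

Now let the link be an independent memoryless channel with transmitter set $V_1$ and receiver set $V_2$. Lemma 1 and identity (2) hold unchanged.

A *bit-pipe model* [1, Part II] has a pipe of some rate $R^{U\to V}$ for each pair of nonempty sets $U\subseteq V_1$ and $V\subseteq V_2$. This pipe delivers the same bits to every node in $V$. If $|U|=1$, it is fed by the node in $U$. Otherwise it is fed by an auxiliary node, which noiselessly receives one input symbol per step from each node in $U$.

An *emulator* is a map $q:\mathcal X^N\to\mathcal Y^N$ computed over the model. Each pipe carries $\lfloor NR^{U\to V}\rfloor$ bits that depend only on the inputs of $U$, and each receiver computes its output from the bits it sees. For a random emulator, let $\hat p(\cdot\mid\underline x)$ be the law of $q(\underline x)$.

**Theorem 5.** *Suppose that for every input distribution and every $\nu>0$ there is an $\eta>0$ such that, for all large $N$, some random emulator satisfies*

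$$\Pr\Big(\hat p(\underline{\hat Y}\mid\underline X)>2^{N\nu}\,p(\underline{\hat Y}\mid\underline X)\Big)\le2^{-N\eta}. \tag{3}$$

*Here $\underline X$ is i.i.d. with the given distribution, $\underline{\hat Y}=q(\underline X)$, and densities are taken with respect to a common dominating measure. If $\mathcal N'$ is obtained from $\mathcal N$ by replacing the channel by the model, then $\mathscr R(\mathcal N)\subseteq\mathscr R(\mathcal N')$.*

Every interior point of the emulation region of [1] dominates a rate vector that satisfies this hypothesis, and so satisfies it too. Theorem 5 therefore contains [1, Part II, Theorem 4].

*Proof.* For any $d$ with values in $[0,1]$, splitting on the event in (3) gives

$$E\,d(\underline X,\underline{\hat Y})\le2^{N\nu}E\,d(\underline X,\underline Y)+2^{-N\eta},$$

and some deterministic emulator does at least as well. Start from Lemma 1, and use this bound in place of Lemma 2 in Step 2. By (2),

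$$\lambda_{t-1}\le2^{N\nu}\lambda_t+2^{-N\eta}.$$

If $\lambda_t=O(2^{-N\kappa})$ for some $\kappa>0$, the choice $\nu=\kappa/2$ makes $\lambda_{t-1}$ decay exponentially as well. Since $\lambda_n\le c\,2^{-N}$, it follows that $\lambda_0\to0$.

In Step 3, take $B=\lceil2n/\delta\rceil$, and let copy $b$ spend frames $b+2t-2$ and $b+2t-1$ on round $t$. In the first it uses the remainder and feeds the auxiliary nodes. In the second it uses the pipes. At most $n$ copies are in each of these two phases at once, so frames of $K\ge nN$ steps suffice. The error probability is at most $B\lambda_0$. There are $B+2n-1<(1+\delta)B$ frames, so the rate calculation is unchanged. ∎

We do not rederive the particular broadcast, multiple access, and interference models of [1].

## VII. Conclusions

Network equivalence follows from Shannon's random coding arguments for channels and for quantizers. For a fixed code, the link's behavior in any one round affects the error probability only through the expectation of a single bounded function. A quantizer whose rate exceeds the mutual information increases that expectation by a vanishing amount. Choosing the quantizers from the last round to the first keeps the input to each one i.i.d. at the moment it is designed.

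Applying Corollary 4 to each link in turn shows that a network of independent point-to-point channels has the same rate region as the corresponding network of bit pipes.
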